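\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The number of nonlinear differential equations\\ with exact solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the equations of order $n$ with constant coefficients and nonlinearity $y^2$ that are solved by a polynomial in a solution of the Riccati equation. If $p=2n-1$ is prime, there are exactly $\binom{2n-1}{n}$ such normalized equations, and they are labelled by the subsets of $\mathbb F_p$ with $n-1$ elements. The same number, counted with multiplicity, is obtained for all $n\le17$ and for a set of orders of positive lower density. For arbitrary order the number of isolated equations is $4^{n+O(n^{0.525})}$. Exponentially many real solutions are given explicitly in terms of numerical semigroups. Equations with elliptic solutions are also counted when $2n-1$ is prime.
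\end{abstract}

\emph{Keywords:} Riccati equation, exact solution, Kuramoto--Sivashinsky equation, reduction modulo a prime, numerical semigroup\\

PACS: 02.30.Hq

\section{Introduction}

Many models of nonlinear waves with dispersion and dissipation have the form
\begin{equation}\label{pde}
u_t+2a_1uu_x+b_1u_{xx}+\dots+b_{n-1}\partial_x^{n}u+\partial_x^{n+1}u=0,\qquad a_1\ne0,\quad n\ge2 .
\end{equation}
The cases $n=2,3,4,5$ contain the Korteweg--de Vries--Burgers, Kuramoto--Sivashinsky, Kawahara and Nikolaevskiy equations. For a travelling wave $u=y(z)$, $z=x-C_0t$, one integration gives the ordinary differential equation (ODE)
\begin{equation}\label{ode}
y^{(n)}+b_{n-1}y^{(n-1)}+\dots+b_1y_z+a_1y^2-C_0y+C_1=0 .
\end{equation}
We allow complex coefficients.

Kudryashov \cite{K03} posed the problem of listing the equations that have a nonconstant solution polynomial in $Y(z)$, where
\begin{equation}\label{ric}
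Y_z=\alpha-Y^2 .
\end{equation}
For a pole of order $n$, the class of lowest order in his scheme is \eqref{ode}. He gave the lists for $n=2$ and $n=3$, which contain the waves of \cite{AZ,KT,K88}. For $n=3$ there are six equations. The cases $n=4$ and $n=5$ were treated with some coefficients set equal to zero.

Later Eremenko \cite{E} proved that for $n=3$ these waves, the elliptic solutions of \cite{K90} and one rational solution exhaust the nonconstant meromorphic solutions. Demina and Kudryashov \cite{DK} treated the Kawahara equation. The logistic function method \cite{K12} was applied to evolution equations up to the seventh order by Ryabov, Sinelshchikov and Kochanov \cite{RSK}. A recent survey is \cite{CMNW}. For a cubic nonlinearity, Qiang, Alexander and de Sterke \cite{QAS} constructed families of exact solitons with dispersion of arbitrarily high even order.

These works determine the possible form of a solution, give particular families, or solve an algebraic system in a fixed low order. To our knowledge, the length of the list, and even its finiteness, has not been established for any infinite set of orders.

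The aim of this work is to find this length. We normalize the equations as in section 2, in particular by $\alpha=1/4$. Let $N_n$ be the number of isolated members of the list of order $n$. We prove the following.
\begin{enumerate}
\item If $2n-1$ is prime, the list consists of exactly $\binom{2n-1}{n}$ equations.
\item For all $n$ we have $N_n\le\binom{2n-1}{n}$, and $N_n=4^{n+O(n^{0.525})}$.
\item For all $n\le17$, and for a set of $n$ of positive lower density, the list is finite and has $\binom{2n-1}{n}$ members counted with multiplicity.
\end{enumerate}

Two of our tools come from elsewhere. Expansions in exponentials whose coefficients are polynomial in the index were used by Hereman et al.\ \cite{H86}. The valuation argument in Lemma \ref{L:power} is modelled on work on the Casas-Alvero conjecture \cite{GLSW,DJ}. The first result also resembles Haagerup's count of cyclic roots of prime length \cite{Haa}, which concerns a different system.

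The paper is organized as follows. Section 2 reduces the problem to divisibility of polynomials. The three results above are proved in sections 3, 4 and 5. Section 6 gives explicit real solutions of every order. Elliptic solutions are counted in section 7.

\section{Method applied}

We use the notation
\[
D=\frac{d}{dz},\qquad d=n-1,\qquad \kappa=\frac{(2d+1)!}{d!^2},\qquad (x)_j=x(x-1)\cdots(x-j+1).
\]
For each prime $p$ we fix an embedding of $\overline{\mathbb Q}$ in $\overline{\mathbb Q}_p$. The method has three steps. We rewrite the ODE as a divisibility condition, bound the number of solutions by B\'ezout's theorem, and reduce the condition modulo a prime close to $2n$.

\medskip
\textit{\textbf{2.1. Divisibility condition.}} Let $\alpha\ne0$. Rescale $z$ so that $\alpha=1/4$ and put $U=-Y-1/2$. Then
\[
U_z=U+U^2,\qquad U=\frac{w}{1-w},\qquad w=-e^{z-z_0}.
\]
Subtract from $y$ its value at $U=0$. This preserves the form of \eqref{ode} and makes $C_1=0$. After multiplying $y$ by a constant we arrive at the \emph{normalized equation}
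\begin{equation}\label{norm}
P(D)y=\kappa y^2,\qquad 0\ne y\in U\,\mathbb C[U],
\end{equation}
where $P$ is monic of degree $n$. Apart from translations, the only freedom left is the reflection $z\to-z$.

Since $D^jU$ has degree $j+1$ in $U$, there is a unique polynomial $Q$ with
\begin{equation}\label{symbol}
y=Q(D)U=\sum_{k\ge1}Q(k)w^k\qquad(|w|<1).
\end{equation}
Let $\psi_m$ be the polynomial with $\psi_m(x+1)-\psi_m(x)=x^m$ and $\psi_m(1)=0$. Define $c_m$, $R_Q$ and $R_Q^0$ by
\begin{equation}\label{defR}
\begin{gathered}
Q(t)Q(x-t)=\sum_m c_m(x)t^m,\qquad R_Q(x)=\kappa\sum_m c_m(x)\psi_m(x),\\
R^0_Q(x)=\kappa\int_0^xQ(t)Q(x-t)\,dt .
\end{gathered}
\end{equation}
At the integers we have
\begin{equation}\label{values}
\begin{gathered}
R_Q(k)=\kappa\sum_{j=1}^{k-1}Q(j)Q(k-j)\quad(k\ge1),\\
R_Q(-k)=-\kappa\sum_{j=0}^{k}Q(-j)Q(j-k)\quad(k\ge0).
\end{gathered}
\end{equation}

For $Q=x^d+q_1x^{d-1}+\dots+q_d$, give $x$ the weight $1$ and $q_j$ the weight $j$, and put $q_0=1$. Then $c_m$ is homogeneous of weight $2d-m$. The leading term of $\psi_m$ is $x^{m+1}/(m+1)$. Hence $R_Q$ has weight $2d+1$, and its part of highest weight is $R_Q^0$. Euler's beta integral gives
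\begin{equation}\label{beta}
R_Q^0=\sum_{i,j=0}^d\frac{(2d+1)_{i+j}}{(d)_i(d)_j}\,q_iq_j\,x^{2d+1-i-j}.
\end{equation}
In particular $R_Q$ and $R_Q^0$ are monic in $x$.

\begin{theorem}\label{T:div}
The function \eqref{symbol} solves \eqref{norm} if and only if $Q$ is monic of degree $d$ and $PQ=R_Q$. In this case each of $P$ and $Q$ determines the other. For $\alpha=0$ the same holds with $-1/z$ in place of $U$ and $R_Q^0$ in place of $R_Q$.
\end{theorem}

\begin{proof}
By \eqref{symbol} and \eqref{values}, the equation says that $P(k)Q(k)=R_Q(k)$ for all $k\ge1$. This means $PQ=R_Q$. If $Q$ has leading term $cx^l$, then $R_Q$ has leading term $\kappa c^2\,l!^2x^{2l+1}/(2l+1)!$. Therefore $l=d$ and $c=1$.

For $1\le j\le d$, compare the coefficients of $x^{2d+1-j}$. By \eqref{beta}, this expresses $\bigl(2(2d+1)_j/(d)_j-1\bigr)q_j$ through $P$ and $q_1,\dots,q_{j-1}$. The factor at $q_j$ is positive, so $P$ determines $Q$.

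For $\alpha=0$ use $Q(D)(-1/z)=\int_0^\infty Q(t)e^{tz}dt$, valid for $\operatorname{Re}z<0$, and the convolution theorem.
\end{proof}

Let $F_i$ and $F_i^0$ be the coefficients of $x^{d-i}$ in the remainders of $R_Q$ and $R_Q^0$ modulo $Q$. By Theorem \ref{T:div}, the list of order $n$ is the set of solutions of
\begin{equation}\label{sys}
F_1(q)=\dots=F_d(q)=0,\qquad q\in\mathbb C^d .
\end{equation}
Thus $N_n$ is the number of distinct isolated solutions of \eqref{sys}, and multiplicities refer to this system. The polynomial $F_i$ has weight at most $d+1+i$, and its part of that weight is $F_i^0$.

\medskip
\textit{\textbf{2.2. Upper bound.}} We call the order $n$ \emph{regular} if $x^d$ is the only monic $Q$ of degree $d$ that divides $R_Q^0$. Equivalently, the case $\alpha=0$ gives only the equation $y^{(n)}=\kappa y^2$.

\begin{lemma}\label{L:bez}
For all $n$ we have $N_n\le\binom{2n-1}{n}$. If $n$ is regular, then \eqref{sys} has finitely many solutions, and their multiplicities add up to $\binom{2n-1}{n}$.
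\end{lemma}

\begin{proof}
There are finitely many isolated solutions. Choose $\xi_j$ different from the $j$th coordinates of all of them, and substitute $q_j=\xi_j+u_j^j$. Each isolated solution has $d!$ preimages, and each preimage is isolated with the same multiplicity. The new equations have degrees at most $d+2,\dots,2d+1$. By B\'ezout's inequality, $d!\,N_n\le(2d+1)!/(d+1)!$.

If $n$ is regular, the forms $F_i^0(u_1,u_2^2,\dots,u_d^d)$ vanish together only at the origin. There are then no solutions at infinity. Hence all solutions are isolated, and B\'ezout's theorem gives equality for the sum of multiplicities.
\end{proof}

\textit{\textbf{2.3. Reduction modulo a prime.}} The following congruence is the basis of our counts.

\begin{lemma}\label{L:cong}
Let $p$ be a prime with $n<p\le2n-1$, and let $s=2n-1-p$. As polynomials in $x,q_1,\dots,q_d$, both $R_Q$ and $R^0_Q$ have $p$-integral coefficients, and
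\begin{equation}\label{cong}
R_Q\equiv(x^p-x)S_Q,\qquad R_Q^0\equiv x^pS_Q\pmod p,\qquad S_Q=\frac{\kappa}{p}\,c_{p-1}(x).
\end{equation}
The polynomial $S_Q$ is homogeneous of weight $s$. Modulo $p$ it is monic of degree $s$ in $x$.
\end{lemma}

\begin{proof}
Since $d<p\le 2d+1<2p$, the prime $p$ divides $\kappa$ exactly once. We have $\psi_0=x-1$, so $p\psi_0\equiv0$. For $1\le m\le2d$ write $t^m=\sum_j\gamma_{m,j}(t)_j$ with integers $\gamma_{m,j}$. Then
\[
\psi_m(x)=\sum_j\gamma_{m,j}\frac{(x)_{j+1}}{j+1}.
\]
Only the denominator with $j=p-1$ is divisible by $p$. Hence
\[
p\psi_m(x)\equiv\gamma_{m,p-1}(x^p-x),\qquad \psi_m(p)\equiv\gamma_{m,p-1}(p-1)!\equiv-\gamma_{m,p-1}.
\]
On the other hand, $\psi_m(p)=\sum_{t=1}^{p-1}t^m$ and $m<2(p-1)$. So $\psi_m(p)\equiv-1$ for $m=p-1$, and $\psi_m(p)\equiv0$ otherwise. Substitution in \eqref{defR} proves the first congruence. The second is its part of weight $2d+1$. The last statement holds because $R_Q$ is monic.
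\end{proof}

As an illustration take $n=2$ and $Q=x-r$. Then $R_Q=x^3-x-6r(x-1)(x-r)$, and system \eqref{sys} is $r^3-r=0$. The root $r=0$ gives the Korteweg--de Vries soliton. The roots $r=\pm1$ give the Korteweg--de Vries--Burgers kink and its mirror image. There is one solution for each element of $\mathbb F_3$.

\section{Nonlinear ODEs of order $n$ with $2n-1$ prime}

\begin{lemma}\label{L:power}
If $2n-1=p^l$ is a prime power, then $n$ is regular.
\end{lemma}

\begin{proof}
Suppose that $Q\ne x^d$ divides $R_Q^0$. By the Nullstellensatz we may take $Q$ with algebraic coefficients. The condition is homogeneous, so we may divide all roots of $Q$ by a root of largest $p$-adic absolute value. Then $Q$ has $p$-integral coefficients and $Q(1)=0$. Hence
\[
0=R_Q^0(1)=\sum_{m=0}^{2d}\frac{\kappa}{m+1}\,c_m(1),\qquad \kappa=p^l\binom{p^l-1}{d}.
\]
The terms with $m+1<p^l$ are divisible by $p$. The last term is $(-1)^d\binom{p^l-1}{d}\equiv1\pmod p$. This is a contradiction.
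\end{proof}

The solution \eqref{symbol} tends to $0$ as $z\to-\infty$ and to $-Q(0)$ as $z\to+\infty$. We call it a \emph{pulse} if $Q(0)=0$.

\begin{theorem}\label{T:prime}
Let $p=2n-1$ be prime.
\begin{enumerate}
\item[(i)] Exactly $\binom{2n-1}{n}$ equations \eqref{norm} have a solution. For each $A\subset\mathbb F_p$ with $n-1$ elements there is a unique solution $Q_A\in\mathbb Z_p[x]$ of \eqref{sys} with
\[
Q_A\equiv\prod_{a\in A}(x-a)\pmod p .
\]
These solutions are algebraic and simple, and there are no others.
\item[(ii)] $Q_A$ gives a pulse if and only if $0\in A$. There are $\binom{2n-2}{n}$ pulses.
\item[(iii)] Reflection takes $Q_A$ to $Q_{-A}$. Up to reflection the number of equations is
\begin{equation}\label{classes}
\frac12\left[\binom{2n-1}{n}+\binom{n-1}{\lfloor (n-1)/2\rfloor}\right].
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Here $s=0$, so $R_Q\equiv x^p-x$ independently of $Q$. The solutions of \eqref{sys} modulo $p$ are therefore the $\binom pd$ polynomials $\bar Q=\prod_{a\in A}(x-a)$.

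Put $\bar P=(x^p-x)/\bar Q$. The differential at $\bar Q$ of the map $Q\mapsto(x^p-x)\bmod Q$ is
\[
\delta Q\mapsto-\bar P\,\delta Q\bmod\bar Q,\qquad \deg\delta Q<d .
\]
It is invertible because $\bar P$ and $\bar Q$ are coprime. By Hensel's lemma $\bar Q$ lifts to a unique solution $Q_A$ over $\mathbb Z_p$. The Jacobian at $Q_A$ is nonzero, so this solution is simple and algebraic. By Lemmas \ref{L:bez} and \ref{L:power}, these $\binom pd$ solutions exhaust \eqref{sys}.

(ii) If $0\notin A$, then $Q_A(0)$ is a $p$-adic unit. If $0\in A$, then $P(0)$ is a unit. Formula \eqref{values} with $k=0$ gives
\[
Q_A(0)\bigl(P(0)+\kappa Q_A(0)\bigr)=0 .
\]
Since $p\mid\kappa$, the second factor is a unit. Thus $Q_A(0)=0$.

(iii) Up to translation, reflection replaces $U$ by $-1-U$ and $D$ by $-D$. After normalization, $Q(x)$ becomes $(-1)^dQ(-x)$. By uniqueness in (i), $Q_A$ becomes $Q_{-A}$. A set with $A=-A$ consists of $\lfloor d/2\rfloor$ of the $d$ pairs $\{a,-a\}$, together with $0$ when $d$ is odd. This gives \eqref{classes}.
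\end{proof}

For $n=3$, formula \eqref{classes} gives the six equations of \cite{K03}. They are shown below with the parameter $\sigma^2=b_2^2/b_1$ used there. We take $i\equiv2\pmod5$.
\[
\begin{array}{c|l|l|c}
A&Q&P&\sigma^2\\ \hline
\{1,2\}&(x-1)(x-2)&(x-3)(x-4)(x-5)&144/47\\
\{1,3\}&(x-1)(x-3)&(x-2)(x-5)(x-9)&256/73\\
\{0,1\}&x(x-1)&(x+1)(x-2)(x-3)&16\\
\{0,2\}&x(x-i)&(x^2-1)(x-4i)&16\\
\{1,4\}&x^2-1&x^3-19x+30&0\\
\{2,3\}&x^2+\frac1{11}&x^3+\frac{19}{11}x-\frac{30}{11}&0
\end{array}
\]
For $n=4,6,7$ the complete lists have $35$, $462$ and $1716$ equations. Up to reflection they have $19$, $236$ and $868$.

\section{Nonlinear ODEs of arbitrary order}

If $2n-1$ is composite, we use a smaller prime $p$. Divisors of $x^p-x$ still solve \eqref{sys} modulo $p$, but the factor $S_Q$ in \eqref{cong} can make the Jacobian vanish. We show that a fixed proportion of these divisors can be lifted nevertheless.

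\begin{lemma}\label{L:two}
Let $p$ be as in Lemma \ref{L:cong}, with $d\ge2$ and $p\nmid(3d+2)(9d+4)$. Let $Q\in\overline{\mathbb F}_p[x]$ be monic of degree $d$ with one or two nonzero roots, counted with multiplicity. Then some nonzero root of $Q$ is not a root of $S_Q$.
\end{lemma}

\begin{proof}
Suppose the contrary. By homogeneity we may take $Q=x^{d-2}(x-1)(x-\lambda)$. For an indeterminate $\lambda$ we have
\[
R_Q^0(1)=\kappa\int_0^1t^{d-1}(1-t)^{d-1}\bigl(t(1-t)+\lambda^2-\lambda\bigr)dt=1+\frac{4d+2}{d}(\lambda^2-\lambda).
\]
By \eqref{cong}, the condition $S_Q(1)=0$ reads
\[
(4d+2)(\lambda^2-\lambda)+d=0 .
\]
Since $p\nmid d$, we get $\lambda\ne0,1$. So $S_Q(\lambda)=0$ as well. By homogeneity $1/\lambda$ satisfies the same equation, that is,
\[
(4d+2)(1-\lambda)+d\lambda^2=0 .
\]
Subtraction gives $(3d+2)(\lambda^2-1)=0$. Hence $\lambda=-1$, and then $9d+4=0$ in $\mathbb F_p$. This is a contradiction.
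\end{proof}

\begin{theorem}\label{T:all}
Let $p$ be a prime such that $s=2n-1-p$ satisfies $0\le s\le p/20$. Then
\begin{equation}\label{bounds}
\frac1{6\cdot3^{s}}\binom{2n-1}{n}\le\frac16\binom{p}{n-1}\le N_n\le\binom{2n-1}{n}.
\end{equation}
Consequently $N_n=4^{n+O(n^{0.525})}$ as $n\to\infty$ through all integers.
\end{theorem}

\begin{proof}
The last inequality is Lemma \ref{L:bez}. The first follows from
\[
\binom pd\Big/\binom{2d+1}{d}=\prod_{j=0}^{s-1}\frac{d+1-j}{2d+1-j}\ge3^{-s}.
\]
Baker, Harman and Pintz \cite{BHP} proved that $[X-X^{0.525},X]$ contains a prime for all large $X$. So the asymptotic formula follows from \eqref{bounds}.

It remains to prove the middle inequality. By Theorem \ref{T:prime} we may assume $s=2h\ge2$. Then $p>n$, and
\begin{equation}\label{exc}
2(3d+2)=3p+3s+1,\qquad 2(9d+4)=9p+9s-1 .
\end{equation}
Neither number is divisible by $p$, so Lemma \ref{L:two} applies.

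For $A\subset\mathbb F_p$ with $d$ elements put $\bar Q_A=\prod_{a\in A}(x-a)$. By \eqref{cong} it solves \eqref{sys} modulo $p$. Call $r\in A$ \emph{bad} for $A$ if $S_{\bar Q_A}(r)=0$.

\emph{Step 1. At least one sixth of the sets $A$ have at most two bad elements.}
Fix $r\in\mathbb F_p$ and put $v_a=(a-r/2)^2$. Let $e_j(A)$ be the $j$th elementary symmetric function of the $v_a$, $a\in A$. Since $2d<2(p-1)$, the substitution $t=r/2+u$ gives
\[
c_{p-1}(r)=-\sum_{t\in\mathbb F_p}\bar Q_A(t)\bar Q_A(r-t)=-\sum_{u\in\mathbb F_p}\prod_{a\in A}(v_a-u^2)=\pm e_h(A).
\]
Thus $r\in A$ is bad exactly when $e_h(A)=0$. For $a\in A$ and $A'=A\setminus\{a\}$ we have
\[
e_h(A)=e_h(A')+v_ae_{h-1}(A'),\qquad e_{h-1}(A')=\sum_{j=0}^{h-1}(-v_a)^je_{h-1-j}(A).
\]

We count the pairs $(A,a)$ such that $r$ is bad for $A$, $a\in A\setminus\{r\}$ and $e_{h-1}(A')\ne0$. The map $a\mapsto v_a$ is at most two-to-one. For fixed $A$, the second formula is a polynomial in $v_a$ of degree $h-1$ with leading coefficient $\pm1$. So it vanishes for at most $s-2$ elements $a$. Each $A$ for which $r$ is bad therefore occurs in at least $d-1-(s-2)=p-d$ pairs.

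On the other hand, there are $\binom{p-1}{d-2}$ possible sets $A'$, because $r\in A'$. For each of them the first formula determines $v_a$, so there are at most two choices of $a$.

Now sum over $r$. The total number of bad elements of all the sets $A$ is at most
\[
\frac{2p}{p-d}\binom{p-1}{d-2}=\frac{2d(d-1)}{(p-d)(p-d+1)}\binom pd\le2\Bigl(\frac{21}{19}\Bigr)^2\binom pd<\frac52\binom pd .
\]
Hence fewer than $\frac56\binom pd$ sets have three or more bad elements.

\emph{Step 2. If $A$ has at most two bad elements, then $\bar Q_A$ is an isolated solution of \eqref{sys} over $\overline{\mathbb F}_p$.}
Suppose not, and pass from coefficients to ordered roots. We obtain an irreducible affine curve of points $(r_1,\dots,r_d)$ on which $Q=\prod(x-r_i)$ divides $(x^p-x)S_Q$. It passes through an ordering $(a_1,\dots,a_d)$ of $A$.

If $r_i$ is nonconstant on the curve, then $r_i^p-r_i\ne0$ in the function field. So $S_Q(r_i)=0$ identically, and $a_i$ is bad. Thus only one or two of the $r_i$ are nonconstant.

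Take a point of the smooth completion of the curve where some $r_i$ has a pole. Number the roots so that $r_1$ has a pole of highest order there. Let $\lambda_i$ be the value of $r_i/r_1$ at this point, and put $Q_\infty=\prod(x-\lambda_i)$. Then $\lambda_1=1$, and $\lambda_i=0$ whenever $r_i$ is constant. By homogeneity every nonzero $\lambda_i$ is a root of $S_{Q_\infty}$. This contradicts Lemma \ref{L:two}.

\emph{Step 3. Each isolated $\bar Q_A$ is the reduction of an isolated solution in characteristic zero.}
Let $\mathcal O$ be the local ring of $\mathbb Z[q_1,\dots,q_d]$ at the point $\bar Q_A$, with maximal ideal $\mathfrak m$. It is a regular local ring of dimension $d+1$ and contains the $F_i$. Let $\mathfrak p$ be a minimal prime over $(F_1,\dots,F_d)$. By Krull's theorem its height is at most $d$.

By Step 2, the only prime containing $\mathfrak p$ and $p$ is $\mathfrak m$. Hence $p\notin\mathfrak p$ and $\dim\mathcal O/\mathfrak p=1$, so $\mathfrak p$ has height $d$. It therefore defines a maximal ideal of $\mathbb Q[q_1,\dots,q_d]$ that is minimal over $(F_1,\dots,F_d)$. All zeros of this ideal are isolated solutions of \eqref{sys}.

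The fraction field of $\mathcal O/\mathfrak p$ is a number field, and one of its valuation rings dominates $\mathcal O/\mathfrak p$. An embedding in $\overline{\mathbb Q}_p$ that induces this valuation gives an isolated solution with reduction $\bar Q_A$.

Different sets $A$ give different reductions, and hence different solutions. Together with Step 1 this proves \eqref{bounds}.
\end{proof}

\section{Nonlinear ODEs of regular orders}

\begin{theorem}\label{T:reg}
The order $n$ is regular if $2n-1$ is a prime power or $2n-3$ is prime. In particular all $n\le17$ are regular. Moreover, the regular orders have positive lower density. For each regular order the list is finite and has $\binom{2n-1}{n}$ members counted with multiplicity.
\end{theorem}

\begin{proof}
Prime powers were treated in Lemma \ref{L:power}, and the last statement is Lemma \ref{L:bez}.

Suppose that $n$ is not regular. Let $2n-1=p+s$ with $p>n$ prime and $s\ge2$. Note that $s$ is even and $s<d$. Take $Q\mid R_Q^0$ with $p$-integral coefficients and $Q(1)=0$, as in Lemma \ref{L:power}. Write its reduction as $\bar Q=x^{d-k}B$ with $B(0)\ne0$. By \eqref{cong},
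\begin{equation}\label{small}
B\mid S_{\bar Q},\qquad 1\le k\le s .
\end{equation}

\emph{Step 1. The case $s=2$.} Lemma \ref{L:two} and the identities \eqref{exc} show that $p=7$ or $p=17$. Then $2n-1$ equals $9$ or $19$, which contradicts Lemma \ref{L:power}. This covers all primes $2n-3$ with $n\ge4$, and $n=3$ is regular by Lemma \ref{L:power}. The odd numbers from $3$ to $33$ that are not prime powers are $15$, $21$ and $33$. Each exceeds a prime by $2$, so all $n\le17$ are regular.

\emph{Step 2. For fixed even $s$, condition \eqref{small} is possible only for $p$ in a set $E_s$ of $O(e^{4s})$ primes.}
Put $\delta=(s-1)/2$. Then $2d+1\equiv s$ and $d\equiv\delta\pmod p$. For $B=x^k+q_1x^{k-1}+\dots+q_k$, formulas \eqref{beta} and \eqref{cong} show that $S_{\bar Q}$ is the reduction of
\[
T=\sum_{\substack{0\le i,j\le k\\ i+j\le s}}\frac{(s)_{i+j}}{(\delta)_i(\delta)_j}\,q_iq_j\,x^{s-i-j}.
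\]
This polynomial does not depend on $p$.

Since $2^i(\delta)_i$ is an odd integer, $T\equiv x^s\pmod 2$. It follows that in characteristic zero $B\mid T$ only for $B=x^k$. Indeed, we could otherwise normalize $B$ to have $2$-integral algebraic coefficients and $B(1)=0$. Then $T(1)=0$, while $T(1)\equiv1\pmod2$.

Let $G_1,\dots,G_k$ be the coefficients of $T\bmod B$. They are homogeneous of weights $s-k+1,\dots,s$ and have no common zero except the origin. So they form a regular sequence in $\mathbb Q[q_1,\dots,q_k]$. The Hilbert series of the quotient is
\[
\prod_{i=1}^k\frac{1-t^{s-k+i}}{1-t^i},
\]
which is a polynomial of degree $k(s-k)$.

For each $j\le k$ choose a multiple $W$ of $j$ with $k(s-k)<W\le k(s-k)+k\le s^2$. The products of the $G_i$ with monomials span the space of polynomials of weight $W$. Its dimension is at most the number of partitions of $W$, which is less than $e^{\pi\sqrt{2W/3}}<e^{3s}$.

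After multiplication by $((s-1)!!)^4$, the coefficients of $T$ become integers of size $e^{O(s\log s)}$. The same then holds for the $G_i$, since division by $B$ takes at most $s$ steps. The coefficient matrix of the spanning set thus has a nonzero integer maximal minor $\Delta_{k,j}$ with
\[
\log|\Delta_{k,j}|=O(e^{3s}s\log s).
\]
If $p\nmid\Delta_{k,j}$, then $q_j^{W/j}$ lies in the ideal of the $G_i$ modulo $p$ as well. If this holds for all $j$, then $B\mid T$ forces $B=x^k$ over $\overline{\mathbb F}_p$, contrary to $B(0)\neq0$. So we can take for $E_s$ the set of prime factors of the at most $s^2$ numbers $\Delta_{k,j}$.

\emph{Step 3. Density.} We follow Romanoff's second moment method \cite{Rom}. Let $X$ be large and $L=\frac15\log X$. Let $\rho(m)$ be the number of representations $m=p+s$ with $X<p\le2X$ prime, $s$ even, $2\le s\le L$ and $p\notin E_s$. The last condition removes $O(X^{4/5})$ pairs. By the prime number theorem, $\sum_m\rho(m)\asymp X$.

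The upper bound sieve \cite{HR} states that the number of primes $p\le2X$ with $p+l$ prime is $O\bigl(\frac{l}{\varphi(l)}X\log^{-2}X\bigr)$, uniformly in $l\ge1$. Here $\varphi$ is Euler's function. Since $\sum_{l\le L}l/\varphi(l)=O(L)$, we get
\[
\sum_m\rho(m)^2=O\bigl(X+L^2X\log^{-2}X\bigr)=O(X).
\]
By the Cauchy--Schwarz inequality, $\rho(m)>0$ for at least $cX$ values of $m$, with an absolute constant $c>0$. By Step 2, each of them gives a regular order $n=(m+1)/2\le2X$.
\end{proof}

\section{Nonlinear ODEs with explicit real solutions}

The counts above include complex solutions. We now write down many real ones. A \emph{numerical semigroup} is a set of nonnegative integers that contains $0$, is closed under addition and has finite complement. The elements of the complement are called \emph{gaps}. We use them as missing exponents in \eqref{symbol}. Missing terms in the exponential tail of a wave also appear in \cite{QAS}.

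\begin{theorem}\label{T:semi}
Let $\Gamma_1$ and $\Gamma_2$ be the sets of gaps of two numerical semigroups, possibly empty. Let $\varepsilon\in\{0,1\}$ and $|\Gamma_1|+|\Gamma_2|+\varepsilon=n-1$. Then
\[
Q=x^{\varepsilon}\prod_{k\in\Gamma_1}(x-k)\prod_{k\in\Gamma_2}(x+k)
\]
divides $R_Q$. Equation \eqref{norm} with $P=R_Q/Q$ has rational coefficients and the bounded real solution $y=Q(D)U$, where $U=-1/(1+e^{-z})$.
\end{theorem}

\begin{proof}
If $k$ is a gap and $0\le j\le k$, then $j$ or $k-j$ is a gap. So every term of the first sum in \eqref{values} vanishes for $k\in\Gamma_1$. Likewise every term of the second sum vanishes for $k\in\Gamma_2$. Also $R_Q(0)=-\kappa Q(0)^2$. Thus $R_Q$ vanishes at all roots of $Q$, and these roots are simple.
\end{proof}

Different triples $(\Gamma_1,\Gamma_2,\varepsilon)$ give different equations by Theorem \ref{T:div}. Zhai \cite{Z} proved that the number of numerical semigroups with $g$ gaps is asymptotic to $c\tau^g$, where $c>0$ and $\tau=(1+\sqrt5)/2$. The number of equations in Theorem \ref{T:semi} is therefore asymptotic to
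\[
c^2n\bigl(\tau^{n-1}+\tau^{n-2}\bigr)=c^2n\tau^n .
\]

The Kuramoto--Sivashinsky values $\sigma=12/\sqrt{47}$ and $\sigma=16/\sqrt{73}$ come from the two semigroups with two gaps. Their gaps are $\{1,2\}$ and $\{1,3\}$. The gaps $\{1,3,5\}$ give the fourth order equation
\[
y_{zzzz}-33y_{zzz}+380y_{zz}-1686y_z+2100y=140y^2
\]
with the solution $y=3U^2-6U^3+6U^4$.

\section{Nonlinear ODEs with elliptic solutions}

Let $\wp(z)$ be the Weierstrass function with invariants $g_2,g_3$. An elliptic solution of \eqref{ode} with one pole per period can be normalized to
\begin{equation}\label{ell}
y=H(D)\wp,\qquad P(D)y+C=\kappa y^2,
\end{equation}
where $H=x^{d-1}+q_1x^{d-2}+\dots+q_{d-1}$.

\begin{theorem}\label{T:ell}
Let $2n-1$ be prime. For each period lattice, the number of polynomials $H$ for which \eqref{ell} holds with some $P$ and $C$ is between $1$ and $\binom{2n-2}{n}$. It equals $\binom{2n-2}{n}$ for all but finitely many values of the $j$-invariant.
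\end{theorem}

\begin{proof}
The product $\wp^{(k)}\wp^{(l)}$ is an even function when $k+l$ is even, and a derivative when $k+l$ is odd. Hence $y^2$ has zero residue. Matching principal parts gives
\[
\kappa y^2=V(D)\wp+\mathrm{const}.
\]
Here $V$ is a polynomial in $x,q,g_2,g_3$. It is homogeneous of weight $2d$ if $g_2$ and $g_3$ have weights $4$ and $6$. By continuity of the Laurent coefficients, the identity also holds for degenerate $\wp$. So \eqref{ell} is equivalent to $H\mid V$. This is a system of $d-1$ equations of weights $d+2,\dots,2d$.

The parts of highest weight in $q$ are obtained by setting $g_2=g_3=0$. Then $\wp=D(-1/z)$ and $xV=R^0_{xH}$. By Lemma \ref{L:power} these parts vanish together only at $q=0$. As in Lemma \ref{L:bez}, for every $(g_2,g_3)$ there are
\[
\frac{(d+2)\cdots(2d)}{(d-1)!}=\binom{2n-2}{n}
\]
solutions counted with multiplicity.

At $(g_2,g_3)=(1/12,-1/216)$ we have $\wp=DU+1/12$ with $w=e^z$. There $H$ is a solution exactly when $Q=xH$ solves \eqref{sys}. Theorem \ref{T:prime}(ii) gives $\binom{2n-2}{n}$ distinct solutions. So all of them are simple, and they persist for nearby $(g_2,g_3)$.

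The set of $(g_2,g_3)$ with fewer solutions is constructible and misses an open ball. It therefore lies on an algebraic curve. It is also invariant under scaling, so it consists of finitely many scaling orbits.
\end{proof}

For $n=3$ we get four solutions. They correspond to the relations $b_2^2=16b_1$ and $g_2=b_1^2/12$ for the periodic waves of \cite{K90}. Combined with Eremenko's theorem, our counts cover all meromorphic solutions for $n=3,7,9,15,\dots$

\begin{corollary}
Let $n$ be odd and $2n-1$ prime. Up to affine changes of $y$ and $z$, a nonconstant meromorphic solution of \eqref{ode} is $z^{-n}$, or one of the solutions in Theorem \ref{T:prime}, or one of those in Theorem \ref{T:ell}.
\end{corollary}

\begin{proof}
A pole must have order $n$, and its leading coefficient is fixed. In the recursion for the Laurent series, the coefficient of $z^{j-n}$ is multiplied by $(j-n)_n-2(-n)_n$. For odd $n$ and $j\ge1$ this number is positive, because $(-n)_n<0$ and $(j-n)_n\ge(-n)_n$. So there is only one Laurent solution with a pole at $0$.

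Eremenko \cite[Theorem 2]{E} proved the following for autonomous algebraic ODEs with one such series and one monomial of top degree. Every meromorphic solution is elliptic with at most one pole per period, or rational in $e^{kz}$ with at most one pole in $\mathbb C^*$, or rational with at most one pole in $\mathbb C$.

Poles at $e^{kz}=0,\infty$ or at $z=\infty$ are impossible, since $y^2$ would dominate the other terms. So after normalization $y$ has the form \eqref{ell} or \eqref{symbol}, or it is a polynomial in $1/z$. In the last case Theorem \ref{T:div} and Lemma \ref{L:power} give a multiple of $z^{-n}$.
\end{proof}

\section{Conclusion}

We have reduced the search for equations \eqref{ode} with Riccati solutions to the condition $Q\mid R_Q$ and studied this condition modulo primes. When $2n-1$ is prime, the list has exactly $\binom{2n-1}{n}$ members. In particular, the six Kuramoto--Sivashinsky cases are the two-element subsets of $\mathbb F_5$ up to sign. The same count holds with multiplicity for a positive proportion of all orders. Along all orders, $N_n^{1/n}\to4$.

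We expect every order to be regular, but we have not proved this. The first order not covered by the explicit criteria of Theorem \ref{T:reg} is $n=18$. For an order that is not regular, our results do not exclude continuous families in addition to the isolated equations. We also leave open whether all solutions are simple when $2n-1$ is composite, and exactly how many of them are real.

\end{document}
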